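\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand\Def[1]{\textbf{#1}}
\newcommand\R{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\inner[1]{\langle #1 \rangle}
\newcommand\SymGrp{\mathfrak{S}}
\newcommand\Sym{\mathrm{S}_2}
\newcommand\SymMat{\mathrm{S}_2\R^d}
\newcommand\Spec[1]{\Lambda(#1)}
\newcommand\SF{\mathcal{L}}
\newcommand\SFh{\widehat{\mathcal{L}}}
\newcommand\Ext[1]{{\textstyle\bigwedge^{#1}}\R^d}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{quest}{Question}

\title{Spectral Polyhedra without Majorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

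\begin{abstract}
    A \emph{spectral polyhedron} consists of the symmetric matrices whose
    eigenvalues lie in a given permutation-invariant polyhedron. Sanyal and
    Saunderson showed that every such set is defined by an explicit linear
    matrix inequality. We give a short proof of their theorem: one inclusion
    is read off from a single eigenvector, and the other is a sum of $d$
    matrix inequalities. No majorization or polyhedral theory is used. The
    same argument lowers the size of the representation and extends to polar
    representations. We also answer their question about pencils of size $d!$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A polyhedron $P \subseteq \R^d$ is \Def{symmetric} if it is invariant under
the group $\SymGrp_d$ of coordinate permutations. Let $\SymMat$ be the space
of real symmetric $d \times d$ matrices, and let $\lambda(A) \in \R^d$ list
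the eigenvalues of $A \in \SymMat$ in some order. For symmetric $P$, the
\Def{spectral polyhedron}
\[
    \Spec{P} \ \coloneqq \ \{ A \in \SymMat : \lambda(A) \in P \}
\]
does not depend on that order. The unit balls of the spectral norm and of the
nuclear norm are examples.

A \Def{spectrahedron} is the set on which an affine map into symmetric
matrices takes positive semidefinite values. Its representation has
\Def{size} $n$ if these matrices are $n \times n$. Sanyal and
Saunderson~\cite[Theorem~3.3]{SS} proved that $\Spec{P}$ is a spectrahedron,
and gave a representation of size $M \prod_{k=1}^d \binom{d}{k}$ when $P$ is
defined by $M$ orbits of inequalities. The purpose of this note is to give a
simpler proof of that theorem.

Permutahedra had been treated earlier by Sanyal, Sottile, and
Sturmfels~\cite{SSS}. Kobert~\cite{Kobert} and Kobert and Scheiderer~\cite{KS}
extended that case to polar representations, and~\cite[Section~7]{KS} handles
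the dual bodies under a rationality hypothesis. Kummer~\cite{Kummer} replaces
$P$ by a symmetric spectrahedral cone, subject to a representation-theoretic
condition on its description. Bettiol, Kummer, and Mendes~\cite{BKM} transfer
the weaker properties of being rigidly convex or a spectrahedral shadow. The
only proof we know of that covers all symmetric polyhedra is the original one.

That proof has three steps. It computes the whole spectrum of a certain matrix
pencil, which leads to a large system of linear inequalities indexed by
\emph{numerical chains}. It shows that each new normal vector is majorized by
a normal vector of $P$. Finally, it concludes that the new inequalities are
redundant, using the description of permutahedra by majorization, a theorem
that goes back to Rado~\cite{Rado}. We keep the pencil of~\cite{SS} and need
none of these steps. The point is that, once the eigenvalues of $A$ are
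sorted, the $d$ summands of the pencil can be bounded separately without any
loss.

Section~\ref{sec:functors} defines the pencil. Section~\ref{sec:spectrahedra}
contains the proof (Theorem~\ref{thm:main}), which uses only the spectral
theorem and the definitions of exterior and tensor products. The proof tests
the pencil on very few vectors, and this lowers the size to
$M \, 2^{\binom{d}{2}}$ (Corollary~\ref{cor:size}). In Section~\ref{sec:misc},
on which nothing earlier depends, we address two problems raised in~\cite{SS}:
the extension to other Lie groups, and the existence of a pencil of size $d!$.

The individual ingredients are not new. The largest eigenvalue of a single
linearized Schur functor is used in~\cite{SSS}, and that of a fundamental
representation in~\cite{Kobert,KS}. Summation by parts is a standard device
for eigenvalue inequalities. It is classical that largest eigenvalues add
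under Kronecker sums, and Sra~\cite{Sra} recently used this to construct
spectrahedral representations for mixed determinants.

\section{Linearized Schur functors}\label{sec:functors}

Give $\Ext{k}$ its usual inner product. For any orthonormal basis
$v = (v_1,\dots,v_d)$ of $\R^d$, the products
$v_J \coloneqq v_{j_1} \wedge \cdots \wedge v_{j_k}$, where
$J = \{j_1 < \cdots < j_k\} \subseteq \{1,\dots,d\}$, then form an orthonormal
basis of $\Ext{k}$. The $k$-th \Def{linearized Schur functor}, or additive
compound, sends $A \in \SymMat$ to the operator on $\Ext{k}$ given by
\[
    \SF_k(A)(u_1 \wedge \cdots \wedge u_k) \ \coloneqq \
    \sum_{i=1}^k u_1 \wedge \cdots \wedge A u_i \wedge \cdots \wedge u_k \, .
\]
This operator depends linearly on $A$. If $v$ is an orthonormal eigenbasis of
$A$ with $A v_j = x_j v_j$, then the definition gives
\begin{equation}\label{eqn:wedge}
    \SF_k(A) \, v_J \ = \ \Big( \sum_{j \in J} x_j \Big) v_J \, .
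\end{equation}
In particular, $\SF_k(A)$ is symmetric.

Let $a \in \R^d$ with $a_1 \ge \cdots \ge a_d$. Put
$c_k \coloneqq a_k - a_{k+1} \ge 0$ for $k < d$, and $c_d \coloneqq a_d$.
Since $c_j + \cdots + c_d = a_j$, we have
\begin{equation}\label{eqn:parts}
    \sum_{k=1}^d c_k \, (x_1 + \cdots + x_k) \ = \ \inner{a,x}
    \qquad \text{for all } x \in \R^d \, .
\end{equation}
The pencil of Sanyal and Saunderson acts on
$V \coloneqq \Ext{1} \otimes \cdots \otimes \Ext{d}$. It is the
\Def{Kronecker sum} of the operators $c_k \SF_k(A)$, that is,
\[
    \SFh_a(A) \ \coloneqq \ \sum_{k=1}^d
    I \otimes \cdots \otimes c_k \SF_k(A) \otimes \cdots \otimes I \, ,
\]
where the $k$-th summand acts on the $k$-th factor.

\section{Spectrahedra}\label{sec:spectrahedra}

Permuting a valid inequality for a symmetric polyhedron gives another valid
inequality. Hence every symmetric polyhedron is a finite intersection of sets
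\[
    P_{a,b} \ \coloneqq \ \{ x \in \R^d : \inner{a, \sigma x} \le b
    \text{ for all } \sigma \in \SymGrp_d \}
\]
with $a_1 \ge \cdots \ge a_d$ and $b \in \R$. Note that $A \in \Spec{P_{a,b}}$
means that $\inner{a,x} \le b$ for every ordering $x$ of the eigenvalues of
$A$. We write $X \preceq Y$ if $Y - X$ is positive semidefinite.

\begin{thm}[Sanyal--Saunderson]\label{thm:main}
    Let $P = P_{a^{(1)},b_1} \cap \cdots \cap P_{a^{(M)},b_M}$. Then
    \[
        \Spec{P} \ = \ \{ A \in \SymMat :
        \SFh_{a^{(i)}}(A) \preceq b_i I \text{ for } i = 1,\dots,M \} \, .
    \]
    Thus $\Spec{P}$ is a spectrahedron, with a block-diagonal representation
    of size $M \prod_{k=1}^d \binom{d}{k}$.
\end{thm}

\begin{proof}
    Both sides are intersections over $i$, so let $P = P_{a,b}$.

    Suppose that $\SFh_a(A) \preceq bI$. Let $x$ be any ordering of the
    eigenvalues of $A$, and let $v$ be a matching orthonormal eigenbasis.
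    By~\eqref{eqn:wedge} and~\eqref{eqn:parts},
    \[
        w(v) \ \coloneqq \ v_1 \otimes (v_1 \wedge v_2) \otimes \cdots
        \otimes (v_1 \wedge \cdots \wedge v_d)
    \]
    is an eigenvector of $\SFh_a(A)$ with eigenvalue $\inner{a,x}$. Hence
    $\inner{a,x} \le b$, and $A \in \Spec{P}$.

    Suppose that $A \in \Spec{P}$, and now let $x$ be the decreasing ordering
    of the eigenvalues. By~\eqref{eqn:wedge},
    \[
        c_k \SF_k(A) \ \preceq \ c_k \, (x_1 + \cdots + x_k) \, I
        \qquad \text{for } k = 1,\dots,d \, ,
    \]
    because $c_k \ge 0$ for $k < d$ and both sides are equal for $k = d$.
    Tensoring with identities and adding, we get
    $\SFh_a(A) \preceq \inner{a,x} I \preceq bI$ from~\eqref{eqn:parts}.
\end{proof}

No assumption was made on the boundedness, dimension, or rationality of $P$.

The first half of the proof evaluates the quadratic form of $bI - \SFh_a(A)$
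only at the vectors $w(v)$. So everything outside their span can be discarded.
Representation theory enters only to count the dimension of what remains.

\begin{cor}\label{cor:size}
    For $P$ as in Theorem~\ref{thm:main}, the set $\Spec{P}$ has a
    spectrahedral representation of size $M \, 2^{\binom{d}{2}}$.
\end{cor}

\begin{proof}
    Let $U \subseteq V$ be the span of the vectors $w(v)$ over all orthonormal
    bases $v$ of $\R^d$. By the proof above, $A \in \Spec{P_{a,b}}$ if and
    only if the quadratic form of $bI - \SFh_a(A)$ is nonnegative on $U$. As
    $U$ does not depend on $A$, this is a linear matrix inequality of size
    $\dim U$.

    The formula for $w(v)$ makes sense for every basis $v$, and Gram--Schmidt
    orthonormalization only rescales $w(v)$. Thus $U$ is spanned by the
    $\GL_d(\R)$-orbit of $w(e)$, where $e$ is the standard basis. By Zariski
    density, $U \otimes \CC$ is spanned by the $\GL_d(\CC)$-orbit. Now $w(e)$
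    is a highest weight vector of weight $\mu = (d,d-1,\dots,1)$, so it
    generates the irreducible representation with that highest weight. Weyl's
    dimension formula (see~\cite[Lectures~6 and~15]{FH}) gives
    \[
        \dim U \ = \ \prod_{i<j} \frac{\mu_i - \mu_j + j - i}{j - i}
        \ = \ 2^{\binom{d}{2}} \, . \qedhere
    \]
\end{proof}

For $d = 3,4,5$, the size per orbit drops from $9, 96, 2500$ to
$8, 64, 1024$. The idea of shrinking a pencil to the span of its kernel
vectors at boundary points appears in~\cite[Section~5]{Kummer} and
in~\cite{Sra}.

\section{Remarks and questions}\label{sec:misc}

\subsection*{Polar representations}
In~\cite[Section~5]{SS}, Sanyal and Saunderson propose extending their theorem
to other Lie groups. Let $\mathfrak g = \mathfrak k \oplus \mathfrak p$ be a
Cartan decomposition of a real semisimple Lie algebra, and let $K$ be the
connected group of inner automorphisms with Lie algebra $\mathfrak k$. Fix a
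maximal abelian subspace $\mathfrak a \subseteq \mathfrak p$, with Weyl group
$W$ and closed Weyl chamber $C$. We use three known facts.
\begin{enumerate}
    \item The $K$-orbit of $y \in \mathfrak p$ meets $C$ in exactly one point
        $y^+$; see~\cite[Section~3]{KS}.
    \item If $a,x \in C$ and $\sigma \in W$, then
        $\inner{a,\sigma x} \le \inner{a,x}$; see~\cite[Section~3]{KS}.
    \item There are generators $\omega_1,\dots,\omega_n$ of the cone $C$ and
        linear maps $\rho_1,\dots,\rho_n$ from $\mathfrak p$ to Hermitian
        matrices such that $\rho_k(y)$ has largest eigenvalue
        $\inner{\omega_k,y^+}$; see~\cite[proof of Theorem~4.4]{KS}.
\end{enumerate}

\begin{prop}\label{prop:polar}
    If $P \subseteq \mathfrak a$ is a $W$-invariant polyhedron, then
    $\{ y \in \mathfrak p : y^+ \in P \}$ is a spectrahedron.
\end{prop}

\begin{proof}
    By the second fact, the set is defined by finitely many conditions
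    $\inner{a,y^+} \le b$ with $a \in C$. Write $a = \sum_k c_k \omega_k$ with
    $c_k \ge 0$. The Kronecker sum of the matrices $c_k \rho_k(y)$ is bounded
    above by $\inner{a,y^+} I$, summand by summand, and a tensor product of
    top eigenvectors attains the bound. So each condition is a Hermitian
    linear matrix inequality in $y$, and hence a real one of twice the size.
\end{proof}

Kostant's convexity theorem~\cite{Kostant} says that the orbit $Ka$ of
$a \in C$ projects orthogonally onto $\conv(Wa) \subseteq \mathfrak a$.
Therefore the polar of the orbitope $\conv(Ka)$ is
$\{ y : \inner{a,y^+} \le 1 \}$. It is a spectrahedron for every $a$, without
the rationality hypothesis of~\cite[Section~7]{KS}.

\subsection*{Pencils of size \texorpdfstring{$d!$}{d!}}
Spectrahedrality would be immediate from a symmetric pencil of size $d!$ with
eigenvalues $\inner{\sigma a, \lambda(A)}$ for $\sigma \in \SymGrp_d$. Such a
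pencil exists for $d = 2$, and~\cite[Question~1]{SS} asks about $d \ge 3$. For
generic $a$ the answer is negative, even if we prescribe only the largest
eigenvalue
\[
    h(A) \ \coloneqq \ \max_{\sigma \in \SymGrp_d} \,
    \inner{\sigma a, \lambda(A)} \, .
\]
Below, $\delta(x)$ is the diagonal matrix with diagonal $x$, and $\SymMat$
carries the Frobenius inner product.

\begin{prop}\label{prop:no}
    Let $d \ge 3$ and $a_1 > \cdots > a_d$. If $\SF : \SymMat \to \Sym\R^n$ is
    linear and $\SF(A)$ has largest eigenvalue $h(A)$ for all $A$, then
    $n > d!$.
\end{prop}

\begin{proof}
    For each rearrangement $p$ of $a$, choose a unit eigenvector $u_p$ of
    $\SF(\delta(p))$ for the eigenvalue $h(\delta(p)) = \|a\|^2$. The linear
    function $A \mapsto u_p^t \SF(A) u_p$ is at most
    $h(A) \le \|a\| \, \|A\|$, with equality throughout at $A = \delta(p)$.
    The equality case of the Cauchy--Schwarz inequality forces
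    \begin{equation}\label{eqn:rayleigh}
        u_p^t \SF(A) u_p \ = \ \inner{\delta(p), A}
        \qquad \text{for all } A \in \SymMat \, .
    \end{equation}
    For $x$ near $p$ we have $h(\delta(x)) = \inner{p,x}$, so $u_p$ maximizes
    the Rayleigh quotient of $\SF(\delta(x))$. Hence
    $\SF(\delta(x)) u_p = \inner{p,x} u_p$ for these $x$ and, by linearity,
    for all $x$. Taking $x$ generic shows that the $d!$ vectors $u_p$ are
    orthonormal, and so $n \ge d!$.

    Assume that $n = d!$. Then the $u_p$ form a basis, and the matrices
    $\SF(\delta(x))$ commute. The same reasoning applies to
    $A \mapsto \SF(gAg^t)$ for every orthogonal $g$, so $\SF$ sends any two
    commuting matrices to commuting matrices. For $i \ne j$, the matrix
    $S = e_i e_j^t + e_j e_i^t$ commutes with $\delta(x)$ whenever
    $x_i = x_j$. For such $x$ and all rearrangements $p,q$ of $a$, we get
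    \[
        \inner{p - q, x} \; u_p^t \SF(S) u_q \ = \ 0 \, .
    \]
    So $u_p^t \SF(S) u_q = 0$ unless $p - q \in \R(e_i - e_j)$.
    By~\eqref{eqn:rayleigh} this entry also vanishes for $p = q$. Thus it can
    be nonzero only if $p$ and $q$ differ by a transposition. If $D$ is
    diagonal and $N \in \SymMat$ has zero diagonal, then conjugation by
    $u_{\sigma a} \mapsto \sgn(\sigma) u_{\sigma a}$ therefore takes
    $\SF(D+N)$ to $\SF(D-N)$. It follows that $h(D+N) = h(D-N)$.

    Apply this to $D + N = zz^t$, where $z = (\varepsilon,1,1,0,\dots,0)$ and
    $\varepsilon > 0$ is small. The only nonzero eigenvalue of $D+N$ is
    $2 + \varepsilon^2$. The nonzero eigenvalues of $D - N$ are $2$ and the
    two roots $\pm\sqrt{2}\,\varepsilon + O(\varepsilon^2)$ of
    $t^2 - \varepsilon^2 t - 2\varepsilon^2$. Consequently,
    \[
        0 \ = \ h(D-N) - h(D+N) \ = \
        \sqrt{2} \, (a_2 - a_d) \, \varepsilon + O(\varepsilon^2) \, ,
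    \]
    which contradicts $a_2 > a_d$.
\end{proof}

The compression of $\SFh_a(A)$ to $U$ has largest eigenvalue $h(A)$. So the
least possible $n$ in Proposition~\ref{prop:no} satisfies
$d! < n \le 2^{\binom{d}{2}}$. For $d = 3$ it is $7$ or $8$.

\begin{quest}
    Is the least possible $n$ equal to $2^{\binom{d}{2}}$?
\end{quest}

\end{document}
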